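# Two-dimensional Brownian random interlacements around a typical late point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets and Popov proved that Brownian motion on the torus of side $n$, conditioned to avoid a given unit disk, looks near this disk like Brownian random interlacements. We remove the conditioning and describe what is seen around the late points of a single trajectory. The empirical distribution of these pictures is asymptotically deterministic in windows of radius up to $n^{1-\varepsilon}$, at all times $t$ of order $n^2\ln^2n$ at which late points exist with high probability. It is the law of the interlacements multiplied by an explicit density. In a window of radius $K$, the interlacements themselves give the right picture if and only if $b\to\infty$ and $\ln K=o(\min\{b^2,\ln n\})$, where $b=2\ln n-\frac12\ln\ln n-\sqrt{2\pi t}/n$. We also find the total variation distance in larger windows.

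**Keywords:** Brownian motion, random interlacements, late points, cover time, Bessel bridge.

**AMS subject classifications:** Primary 60J65; secondary 60G55, 60K35.

## 1 Introduction

Sznitman [Sz] introduced random interlacements as a local model for random walk on a large torus of dimension at least three. The planar version is due to Comets, Popov and Vachkovskaia [CPV]; see also Rodriguez [Ro]. Its continuous counterpart $\mathrm{BRI}(\alpha)$ was constructed by Comets and Popov [CP]. Let $\mathcal X$ be the trace of Brownian motion on the torus of side $n$ at time $\frac{2\alpha}{\pi}n^2\ln^2n$. Theorem 2.14 of [CP] states that, for a compact set $A$ containing the unit disk $\mathsf B(1)$,

$$
\mathbb P[A\cap\mathcal X=\emptyset\mid \mathsf B(1)\cap\mathcal X=\emptyset]\longrightarrow \mathbb P[A\cap \mathrm{BRI}(\alpha)=\emptyset]=e^{-\pi\alpha\,\mathrm{cap}(A)}. \tag{1.1}
$$

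Call a point *late* if its distance to $\mathcal X$ exceeds 1. By translation invariance, the left side of (1.1) is a ratio of two expected areas of late points. It does not say what happens around the late points of a given trajectory, and in the plane the distinction matters. For instance, (1.1) holds for $\alpha>1$, when there is typically no late point at all [DPRZ1]. Also, typical and expected numbers of nearby late pairs can have different exponents [DPRZ2].

The closest earlier result without conditioning is due to Abe and Biskup [AB]; see also [ABL]. They consider random walk in a planar domain with wired boundary, at a fixed fraction $\alpha<1$ of the cover time. They show that the pictures around the avoided vertices, in windows of fixed size, are distributed as random interlacements.

Here we treat Brownian motion on the torus, and we let both the time and the window vary. We find exactly when the interlacements describe a typical late point, and what replaces them in larger windows. The reason for the change is that the torus has a largest vacant disk, so a typical late point cannot see a larger one. This acts as a barrier for the radial local time around the point. Close to the cover time, the barrier is felt in windows much smaller than any power of $n$.

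The one substantial outside input is the location of the cover time. Its second-order term was found by Belius and Kistler [BK], and its limit law by Dembo, Rosen and Zeitouni [DRZ]. For random walks, see [LS, Z].

Several ideas in the proof come from earlier work. Radial processes with barriers were used for covering problems in [BK, BRZ]. The treatment of successive scales is in the spirit of the concentric decomposition in [BL]. The lower bound in Lemma 3.4 uses size-biasing, as in [LPP]. An analogous question for branching random walk was studied in [Pa].

## 2 Formal definitions and results

Let $\mathsf B(x,r)$ be the closed disk with center $x$ and radius $r$, and put $\mathsf B(r)=\mathsf B(0,r)$ and $D_s=\mathsf B(e^s)$. The *scale* of $x$ is $\ln\|x\|$. For a family of paths, $d(x)$ is the distance from $x$ to their trace. A set is *vacant* if it misses the trace, and $x$ is *late* if $d(x)>1$.

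### 2.1 Brownian interlacements and their radial profile

We write $P_\alpha,E_\alpha$ for the law of $\mathrm{BRI}(\alpha)$ and its expectation. By [CP, Proposition 2.10], its trace on $D_s$ is that of a Poisson$(2\alpha s)$ number of independent paths. Each starts uniformly on $\partial D_s$ and is a Brownian motion conditioned never to hit $\mathsf B(1)$.

For a family of Brownian paths $W^i$, let $L_s$ be the continuous density of the measure

$$
A\mapsto\sum_i\int \mathbf 1\{\ln\|W^i_u\|\in A\}\,\|W^i_u\|^{-2}\,du .
$$

We call $R_s=\sqrt{L_s}$ the *radial profile*. The occupation measure of planar Brownian motion is a constant multiple of an exact Hausdorff measure on its trace [Ta]. So $(R_s)_{s\le\kappa}$ is a function of the trace in $D_\kappa$.

### 2.2 Late points on the torus

Let $X$ be Brownian motion on $\mathbb R^2/n\mathbb Z^2$, started uniformly; $n$ need not be an integer. Given $t=t_n$, regard $\mathcal X=X[0,t]$ as a periodic subset of the plane. Let $\mathcal L$ be the set of late points of the torus, $M$ its area, and $\rho=\max d$. Put

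$$
T=\ln n,\qquad v=\frac{\sqrt{2\pi t}}{nT},\qquad \alpha=\frac{v^2}4,\qquad b=(2-v)T-\tfrac12\ln T .
$$

Thus $t=\frac{2\alpha}\pi n^2\ln^2 n$. We suppress the dependence on $n$, and **we always assume that $\liminf\alpha>0$**.

Let $\mathcal C_n$ be the first time at which there is no late point. By [DRZ, Theorem 1.1], $\sqrt{2\pi\mathcal C_n}/n-2T+\frac12\ln T$ converges in law to a randomly shifted Gumbel variable. We use only the following consequence:

$$
\mathbb P[M>0]\to1\iff b\to+\infty,\qquad \mathbb P[M>0]\to0\iff b\to-\infty. \tag{2.1}
$$

### 2.3 Main results

Recenter the radial profile by setting

$$
Y_s=R_s-2s+b .
$$

We use two laws for $Y$. Under $\mathbb W$, it is a Brownian motion from $b$ with drift $v-2$. Under $\mathbb F$, it is a three-dimensional Bessel bridge from $b$ to $0$ of length $T$. On $[0,\kappa]$ with $\kappa<T$, the density of $\mathbb F$ with respect to $\mathbb W$ is

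$$
\Lambda_\kappa=\lambda_\kappa(Y_\kappa)\,\mathbf 1\{Y>0\text{ on }[0,\kappa]\},\qquad
\lambda_\kappa(y)=\frac{y^+}{b}\Big(1-\frac\kappa T\Big)^{-3/2}\exp\Big(-\frac{z^2}{2(T-\kappa)}+\delta z+\frac{\delta^2\kappa}2\Big), \tag{2.2}
$$

where $z=y-b(1-\kappa/T)$ and $\delta=\frac{\ln T}{2T}$. The exponent is at most $\delta^2T/2=o(1)$. We also evaluate $\Lambda_\kappa$ on the profile of the interlacements.

A *$\kappa$-observable* is a measurable function $F$ of a closed set, with $|F|\le1$, which depends only on the part of the set in $D_\kappa$. It may depend on $n$. When $M>0$, put

$$
\langle F\rangle=\frac1M\int_{\mathcal L}F(\mathcal X-x)\,dx .
$$

**Theorem 2.1.** *Suppose that $b\to\infty$ and $0\le\kappa\le(1-\varepsilon)\ln n$ for a fixed $\varepsilon>0$. Then $E_\alpha\Lambda_\kappa\to1$ and, for every sequence of $\kappa$-observables,*

$$
\langle F\rangle-E_\alpha[\Lambda_\kappa F]\longrightarrow0\quad\text{in probability.}
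$$

Given $M>0$, choose $x$ uniformly in $\mathcal L$. Let $\Delta(\kappa)$ be the total variation distance between the laws of $(\mathcal X-x)\cap D_\kappa$ and $\mathrm{BRI}(\alpha)\cap D_\kappa$.

**Theorem 2.2.** *(i) Under the assumptions of Theorem 2.1,*

$$
\Delta(\kappa)=d_{TV}\big(\mathbb F|_{[0,\kappa]},\mathbb W|_{[0,\kappa]}\big)+o(1).
$$

*(ii) For arbitrary $b$ and $0\le\kappa\le\ln(n/2)$, the following are equivalent:*

- *(a) $\mathbb P[M>0]\to1$ and $\Delta(\kappa)\to0$;*
- *(b) $\mathbb P[M>0]\to1$, and $\langle F\rangle-E_\alpha F\to0$ in probability for every sequence of $\kappa$-observables;*
- *(c) $b\to\infty$ and $\kappa=o(\min\{b^2,\ln n\})$.*

*(iii) If $b\to\infty$, $b^2=o(\ln n)$ and $\kappa/b^2\to a\in(0,\infty)$, then, with $\mathcal N$ standard normal,*

$$
\Delta(\kappa)\to\int_0^2\mathbb P[\sqrt a\,\mathcal N>x]\,dx .
$$

In particular, (1.1) holds along a single trajectory. The proportion of late points $x$ for which $x+A$ is vacant is $e^{-\pi\alpha\,\mathrm{cap}(A)}+o(1)$ in probability, for as long as late points exist with high probability.

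**Remark 2.3.** The condition $b\to\infty$ is needed for more than the existence of late points. If $b$ stays bounded, then (2.1) and scaling show that $\rho$ is tight and that $\mathbb P[M>0]$ is bounded below. On the other hand, $\mathrm{BRI}(1)$ has arbitrarily large vacant disks almost surely ([CP, Theorem 2.13], with the correction in [ColP]). So $\Delta(\kappa)\to1$ whenever $\kappa\to\infty$.

**Remark 2.4.** Suppose $b\ge(\ln n)^c$ for some $c>0$, as happens for fixed $\alpha<1$. Then the proof of Theorem 2.1 needs only the result of [BK], that $\sqrt{2\pi\mathcal C_n}/n=2T-(\frac12+o(1))\ln T$ in probability.

## 3 Some auxiliary facts

Fix $\gamma=1/1000$ and $\theta=10\gamma$, and put $g_s=s^\gamma$. We write $g$ when the scale is clear. Constants $c,C>0$ may change from line to line.

### 3.1 A barrier estimate

**Lemma 3.1.** *Let $x\ge1$ and $2S^\theta\le y\le S/2$. For either sign, a Brownian bridge from $x$ to $y$ of length $S$ stays above the curve $\pm u^\theta$ with probability*

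$$
(1-e^{-2xy/S})\big(1+O(x^{-1/2}+S^\theta/y)\big).
$$

*Proof.* Write the bridge at time $u=w/(1+w/S)$ as $(x+W_w+wy/S)/(1+w/S)$. We have

$$
w^\theta\le u^\theta(1+w/S)\le w^\theta+wS^{\theta-1}.
$$

So it suffices to show that, for $0<\mu\le1$, the process $x+W_w+\mu w$ avoids $\pm w^\theta$ with probability $(1-e^{-2\mu x})(1+O(x^{-1/2}))$.

Let $\sigma$ be the hitting time of the curve. It is finite almost surely for the drifts $0$ and $-\mu$. Girsanov's formula for the drifts $\mu$ and $-\mu$ gives

$$
P_\mu[\sigma<\infty]-e^{-2\mu x}=\pm2e^{-\mu x}E_0\big[\sinh(\mu\sigma^\theta)e^{-\mu^2\sigma/2}\big].
$$

Since $\mu\sigma^\theta\le1+\mu\sqrt\sigma$, the expectation is at most $C\mu E_0\sigma^\theta$. By reflection, $P_0[\sigma>w]\le(x+w^\theta)/\sqrt w$, so $E_0\sigma^\theta\le Cx^{2\theta}$. Finally, $1-e^{-2\mu x}\ge2\mu xe^{-\mu x}$. ∎

### 3.2 Clouds of excursions

The scale and the angle of a planar Brownian motion are, after a time change, independent linear Brownian motions. Let $\mu_S$ be the measure on paths which start uniformly on $\partial D_S$, whose scale makes an Itô excursion below $S$, and whose angle is an independent Brownian motion. We normalize it so that excursions deeper than $a$ have mass $1/(2a)$. This is the Brownian excursion measure of $D_S$. Up to time change, it is invariant under the Möbius automorphisms of $D_S$ [La, Section 5.2].

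The *free cloud* $(S,R)$ is the Poisson process with intensity $R^2\mu_S$. The *cloud* $(S,R)$ is the free cloud conditioned on $\mathsf B(1)$ being vacant, an event of probability $e^{-R^2/2S}$. We denote its law by $P_{S,R}$.

**Lemma 3.2.** *The following hold under $P_{S,R}$.*

*(i) Given $(R_u)_{u\ge s}$, the radial parts of the excursions from $\partial D_s$ into $D_s$ are distributed as in the cloud $(s,R_s)$. In particular, the profile is Markov, and its downward transitions do not depend on $(S,R)$.*

*(ii) $P_{S,R}[|R_s-sR/S|>z]\le2\exp\big(-\frac{z^2S}{2s(S-s)}\big)$.*

*(iii) On $\{R_k>0\}$, the law of $(R_u)_{k\le u\le S}$ has density*

$$
\Gamma_k=\Big(\frac{R/S}{R_k/k}\Big)^{1/2}\exp\Big(-\frac38\int_k^S\frac{du}{R_u^2}\Big)\mathbf 1\Big\{\min_{[k,S]}R_u>0\Big\}
$$

*with respect to the law $P^{\rm br}$ of a Brownian bridge from $0$ to $R$ of length $S$.*

*(iv) As $S\to\infty$ with $R/S\to v$, the cloud converges to $\mathrm{BRI}(v^2/4)$ in total variation on every fixed disk. Thus (i)–(iii) hold for the interlacements with $S=\infty$, $R/S=v$, and Brownian motion with drift $v$ in place of the bridge.*

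*Proof.* Part (i) is the branching property of Itô's measure.

For (ii), the number of excursions reaching $D_s$ is Poisson with mean $R^2s/(2S(S-s))$. Each contributes to $L_s$ an independent exponential variable of mean $2s(S-s)/S$. Chernoff's bound gives the claim.

For (iii), the Ray–Knight theorem says that $R_{S-\cdot}$ is a zero-dimensional Bessel process from $R$, conditioned to be absorbed by time $S$. Before conditioning, its density on positive paths with respect to Brownian motion is $(R/R_k)^{1/2}\exp(-\frac38\int R_u^{-2}du)$; see [RY, Chapter XI]. Conditioning multiplies this by $\exp(R^2/2S-R_k^2/2k)$. The density of the reversed bridge is the same exponential times $(S/k)^{1/2}$.

For (iv), the Poisson mean above tends to $v^2s/2$. Each of these excursions enters $D_s$ uniformly and continues as a conditioned Brownian motion stopped on $\partial D_S$ [CP, Lemma 2.1]. Without stopping, it would return to $D_s$ with probability $s/S\to0$. ∎

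### 3.3 Decoupling of the angles

A *passage* at scale $s$ runs from a visit to $\partial D_s$ until the next visit to $\partial D_{s+g}$. The following passage starts at the next return to $\partial D_s$. By the strong Markov property, given the rest of the paths, the passages are independent Brownian motions conditioned on their endpoints. If $\mathsf B(1)$ is required to be vacant, each is also conditioned to avoid it.

Consider an excursion from $\partial D_s$ which reaches $D_{s-g}$. Its *tail* is the part after its first visit to $D_{s-g}$. Let $\Xi_s$ be the collection of tails and $N'$ their number. The tails determine the trace and the profile in $D_{s-g}$.

**Lemma 3.3.** *(i) Take $N$ independent passages at scale $s$, conditioned on their endpoints and on avoiding $\mathsf B(1)$. Define an ideal law as follows: $L_s$ is a sum of $N$ independent exponential variables of rate $\frac1{2g}+\frac1{2s}$ and, given $L_s$, the tails are those of the cloud $(s,R_s)$. Then the law of $(L_s,\Xi_s)$ has density*

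$$
\exp\big(O((N+N')e^{-g/2})\big)
$$

*with respect to the ideal law, and their total variation distance is $O(Ne^{-g/2})$. Without the conditioning on $\mathsf B(1)$, the same holds with rate $\frac1{2g}$ and the free cloud. Conditioning on the endpoint changes the law of the radial part of one passage by a factor $1+O(e^{-g/2})$.*

*(ii) For every function $\Psi$ of $\Xi_s$ with values in $[0,1]$, there is a function $\psi$ of $(R_u)_{u\le s}$ with values in $[0,1]$ such that*

$$
E\Big[\,\big|E[\Psi\mid (R_u)_{u\ge0}]-\psi\big|\ \Big|\ (R_u)_{u\ge s}\Big]\le CR_s^2e^{-g}.
$$

*The same $\psi$ works for all clouds with $S\ge s$ and for the interlacements.*

*Proof.* (i) Decompose the radial part of a passage into excursions from $s$. Before conditioning on the endpoint, Itô's theorem gives the ideal law, except for the starting angles of the tails.

Each descent from $s$ to $s-g$, and also the final ascent to $s+g$, is an independent three-dimensional Bessel path stopped at distance $g$. Its duration $\tau$ satisfies $Ee^{-j^2\tau/2}=jg/\sinh(jg)$. These are the Fourier coefficients of its angular increment. Modulo $2\pi$, this increment therefore has density $1+O(ge^{-g})$ relative to the uniform law.

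Given everything else, these increments determine bijectively the starting angles of the tails and the endpoint. This proves the density bound. The total variation bound follows because $EN'\le N$ under the ideal law. For the last assertion, we only need events that do not involve the final ascent, such as hitting a smaller circle, and the assertion is to be read in that sense. The endpoint has conditional density $1+O(ge^{-g})$ given any such event.

(ii) Condition on all radial parts. The starting angles of the tails can be replaced by independent uniform angles at a total variation cost of $C\sum_ie^{-\tau_i/2}$, where the $\tau_i$ are the durations of the descents. Given $(R_u)_{u\ge s}$, this sum has mean at most $\frac{R_s^2}{2g}\cdot\frac g{\sinh g}$.

After the replacement, the conditional mean of $\Psi$ is a fixed function of the radial excursions below $s$. By Lemma 3.2(i), its conditional mean given the whole profile is a fixed function of $(R_u)_{u\le s}$. ∎

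By Lemma 3.2, a cloud with $R\asymp S$ has on average $O(s^2)$ passages at scale $s$.

### 3.4 Vacant disks and the radial profile

An integer $s\le S-1$ is *regular* if the following hold for all $u\le S$ with $|u-s|\le10g_s$:

- (a) the late area in $D_s\setminus D_{s-1}$ is at most $\exp(2u-R_u^2/2u+s^{2\gamma})$;
- (b) $d\le\exp(u-R_u/2+s^{2\gamma})$ on $D_s\setminus D_{s-1}$;
- (c) $d\ge\exp(u-R_u/2-s^{9\gamma})$ somewhere in $D_{s-3g_s}$.

**Lemma 3.4.** *If $R\asymp S$, then $P_{S,R}[s\text{ is not regular}]\le Ce^{-s^c}$.*

*Proof.* By Lemma 3.2(ii),(iii), we may discard the event that $R_u\asymp s$ fails, or that $R$ oscillates by more than $s^{3\gamma/2}$ on the interval in question. It then suffices to check (a)–(c) for one $u$, with the error terms halved.

Take $u=s+2g$ if $s+4g\le S$, and $u=S$ otherwise. In the first case, Lemma 3.3(i) replaces $(R_u,\Xi_u)$ by a mixture of clouds, at cost $Cs^2e^{-g/2}$. So we may assume that $u=S$ and $S-4g\le s\le S-1$.

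*Parts (a) and (b).* Let $x\in D_s\setminus D_{s-1}$ and $\ell\asymp S$. By Möbius invariance, the excursions hitting $\mathsf B(x,e^{S-\ell})$ have $\mu_S$-mass $1/(2\ell+O(1))$. After hitting this disk or $\mathsf B(1)$, an excursion hits the other one with probability $O(g/S)$. Hence

$$
P_{S,R}[\mathsf B(x,e^{S-\ell})\text{ is vacant}]\le\exp(-R^2/2\ell+Cg). \tag{3.1}
$$

Markov's inequality with $\ell=S$ gives (a). For (b), take $\ell=R/2-s^{2\gamma}/4$, so that $R^2/2\ell\ge2\ell+s^{2\gamma}$. Then sum (3.1) over an $e^{S-\ell}$-net, which has $O(e^{2\ell})$ points.

*Part (c), first step.* Let $R'\asymp S$. We claim that the free cloud $(\ell,R')$ has a vacant disk of radius $e^{\ell-R'/2}$ inside $D_{\ell-g}$ with probability at least $\exp(-CS^{6\gamma})$.

Rescale $D_\ell$ to $D_w$, where $R'=2w+2a$ and $a=w^{3\gamma}$. It is enough to find a vacant disk of radius $1/2$ in $D_{w-g}$. Let $A_0$ be the event that $\mathsf B(1)$ is vacant and $d\le1/2$ at all scales in $[a^2+1,w-2]$.

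Given that $\mathsf B(1)$ is vacant, Lemma 3.2(iii) shows that $R_u-2u\ge a$ throughout $[a^2,w]$ with probability at least $c/w$. Together with (b), this gives $P[A_0]\ge e^{-2w-Ca}$.

For $x\in D_{w-2g}$, let $A_x$ be the event that $A_0$ holds for the image of the cloud under the Möbius automorphism sending $x$ to $0$. Then $P[A_x]=P[A_0]$. These maps distort distances in $D_{w-g}$ by $1+o(1)$. So $A_x$ implies $d(x)>2/3$, and $A_x\cap A_{x'}$ implies $\|x-x'\|\le Ce^{a^2}$.

The area of $\{x:A_x\text{ holds}\}$ is therefore at most $Ce^{2a^2}$, while its mean is at least $e^{-Ca}$. This proves the claim.

*Part (c), second step.* Deleting paths only helps, so we work with the free cloud. Put $\ell=S-S^{8\gamma}$, $g=g_\ell$ and $R'=R+S^{9\gamma}/2$. Choose $\lceil\exp(S^{7\gamma})\rceil$ disjoint Möbius images of $D_{\ell+g}$ inside $D_{S-9g}$. Let $N_j$ count the passages in the $j$th image.

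By invariance, $N_j$ is a sum of a Poisson$(R^2/2S^{8\gamma})$ number of geometric variables of mean $S^{8\gamma}/g$. Chernoff's bound with parameter $g/S$ gives

$$
P[N_j>R'^2/2g]\le\exp(-cS^{9\gamma}+CS^{8\gamma}).
$$

So we may assume that $N_j\le R'^2/2g$ for all $j$.

Condition on the paths outside all these passages. The disks become independent. Under the ideal law, $L_\ell\le R'^2$ with probability at least $1/2$, and then $N'\le S^3$ except with probability $e^{-S}$. By the first step and the density bound in Lemma 3.3(i), each disk contains a vacant disk of radius $\frac12e^{\ell-R'/2}$ with conditional probability at least $\exp(-CS^{6\gamma})$. There are $\exp(S^{7\gamma})$ trials, and (c) follows. ∎

### 3.5 Hitting and covering on the torus

**Lemma 3.5.** *Let $\tau$ be the hitting time of $\mathsf B(1)$ by $X$. Uniformly for $u=O(n^2T^2)$,*

$$
\mathbb P[\tau>u]\asymp\sup_x\mathbb P_x[\tau>u]\asymp e^{-\pi u/(n^2T)} .
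$$

*Proof.* The equation $\frac12\Delta G=n^2\delta_0-1$ on the torus has a solution $G(x)=\frac{n^2}\pi\ln\|x\|+O(n^2)$. By optional stopping, both $\mathbb E\tau$ and $\sup_x\mathbb E_x\tau$ equal $\frac{n^2}\pi(T+O(1))$.

Expand $\mathbb P[\tau>u]=\sum_jc_je^{-\beta_ju}$ in Dirichlet eigenvalues, with $c_j\ge0$ and $\sum c_j\le1$. The min-max principle gives $\beta_2\ge2\pi^2/n^2$, so $\mathbb E\tau=c_1/\beta_1+O(n^2)$. Also $1/\beta_1\le\sup_x\mathbb E_x\tau$. Hence $c_1\to1$ and $1/\beta_1=\frac{n^2}\pi(T+O(1))$.

Finally, the heat kernel bound at time $n^2$ gives $\mathbb P_x[\tau>u]\le C\,\mathbb P[\tau>u-n^2]$. ∎

From now on $b\to\infty$, so $v<2$. Put

$$
\bar m=n^2e^{-v^2T/2},\qquad m=\frac{\bar m}{Tb^{1/10}},\qquad h=b^{1/8}.
$$

Lemma 3.5 gives $\mathbb EM\asymp\bar m$. With $b_0=b+\frac12\ln T$, we have $\ln\bar m=2b_0-b_0^2/2T$. Therefore, for large $n$,

$$
\bar m\ge Te^{cb},\qquad\text{and}\qquad m\ge e^{2b-h}\ \text{ if }b\le T^{0.53}. \tag{3.2}
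$$

**Lemma 3.6.** *We have $M/m\to\infty$ in probability. If $b\le T^{0.53}$, then also $\mathbb P[\rho\le e^{b/2+h}]\to1$.*

*Proof.* By (3.2), there is a time $t'\ge t$ at which $\bar m$ takes the value $Tb^{1/40}$. The parameter $b$ associated with $t'$ is at least $\frac1{80}\ln b$. So (2.1) and scaling give a vacant disk of radius 3 at time $t'$, with high probability.

Fix a maximal 1-separated set in the torus. At time $t$, at most $CM$ of its points have $d>2$. With high probability, one of them is still late at time $t'$. By Lemma 3.5, each stays late with conditional probability at most $CTb^{1/40}/\bar m$. Hence $\mathbb P[M\le mb^{1/20}]\le o(1)+Cb^{-1/40}$.

For the second claim, shrink the torus by the factor $e^{b/2+h}$. This changes $b$ into $-2h+o(1)$, so (2.1) applies. ∎

## 4 Proofs of the main results

If $\kappa=o(\min\{b,T\})$, then (2.2) and Lemma 3.2(ii) give $E_\alpha|\Lambda_\kappa-1|\to0$. Bounded windows can therefore be enlarged slowly. Passing to subsequences, we assume that $\kappa\to\infty$ and that one of the two cases below holds for all $n$.

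Put $S=T-T^{0.96}$. We define a radius $r$, the *good* values of $R_S$, an event $H$ and a number $p$ as follows.

- **Near-critical case: $b\le T^{0.53}$.** Let $r=e^{b/2+h}$. Good values are those with $T^{0.1}\le Y_S\le T^{0.495}$. Let $H=\{Y>0\text{ on }[0,S]\}$ and $p=P^{\rm br}[H]=1-e^{-2bY_S/S}$.
- **Off-critical case: $b>T^{0.53}$.** Let $r=\infty$. Good values are those with $|R_S-vS|\le T^{0.49}$. Let $H$ be the sure event and $p=1$.

Let $M_{\rm in}$ and $\rho_{\rm in}$ be the late area and the maximum of $d$ in $D_{S-3g}$.

### 4.1 The cloud above a barrier

**Proposition 4.1.** *We have $E_\alpha\Lambda_\kappa\to1$. Uniformly over good $R$ and $\kappa$-observables $F$,*

$$
E_{S,R}[F;H]=p\,\big(E_\alpha[\Lambda_\kappa F]+o(1)\big). \tag{4.1}
$$

*In the near-critical case, moreover,*

$$
P_{S,R}\big[H\,\triangle\,\{\rho_{\rm in}\le r\}\big]+P_{S,R}[H,\ M_{\rm in}>m/b]=o(p). \tag{4.2}
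$$

*Proof.* Write $P=P_{S,R}$ and $k=(\kappa\wedge b)^{1/2}$. For the cloud and the interlacements we have $Y_u\ge b-2u$. So $H$ and $\Lambda_\kappa$ depend only on the profile above scale $k$.

Under each of $P^{\rm br}$, $P^{\rm br}[\cdot\mid H]$, $\mathbb W$ and $\Lambda_\kappa\mathbb W$, we have $\sup_{u\ge k}|R_u/u-v|\to0$ in probability. For the conditioned laws, this is seen by writing the Bessel bridge as the norm of a three-dimensional Brownian bridge. Consequently,

$$
\Gamma_k\to1\ \text{ in probability under each of these four laws.} \tag{4.3}
$$

*Step 1: moving the barrier.* Consider the near-critical case. Put

$$
H_s^\pm=\{Y_u>\pm(3h+u^\theta)\text{ for }s\le u\le S\},\qquad H^\pm=H_0^\pm .
$$

Then $H^+\subset H\subset H^-$. Note that $h=o(b)$ and $h+S^\theta=o(Y_S)$. We first show that

$$
P[H_s^-\mid R_s]\le C(s+R_s)\,p,\qquad 1\le s\le S. \tag{4.4}
$$

For $s>S/2$ this follows from $p\ge c/S$. For $s\le S/2$ we may assume $R_s\ge s$, since diffusion bridges are stochastically increasing in their endpoints. The conditional law is then a Brownian bridge weighted by $\exp(-\frac38\int R_u^{-2}du)$ on positive paths. This weight has mean at least $c$, because the bridge stays above $u/2$ with probability at least $c$. Lemma 3.1 now gives (4.4).

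Next let $j=b^{3/2}$. On $H_j^-$ we have $R_j\ge2j-2b$, so $\Gamma_j\le1+o(1)$. Under $P^{\rm br}$, $Y_j/b\to1$ in $L^1$. Applying Lemma 3.1 from time $j$ gives

$$
P[H^-]\le(1+o(1))P^{\rm br}[H_j^-]\le(1+o(1))p .
$$

The same lemma gives $P^{\rm br}[H^+]\sim p$. On profiles above scale $k$, the measure $\mathbf 1_{H^+}P$ dominates $\Gamma_k\mathbf 1_{H^+}P^{\rm br}$. With (4.3), we conclude that

$$
P[H]\sim p,\qquad P[H^-\setminus H^+]=o(p). \tag{4.5}
$$

We also conclude that the laws of $(Y_u)_{u\ge k}$ under $P[\cdot\mid H]$ and $P^{\rm br}[\cdot\mid H]$ are at total variation distance $o(1)$. In the off-critical case, this last statement follows directly from (4.3).

*Step 2: the profile of the cloud.* We claim that $P^{\rm br}[\cdot\mid H]$ is within $o(1)$ of $\mathbb F$ on $[0,T']$, where $T'=(1-\varepsilon/2)T$.

In the near-critical case, both are laws of norms of three-dimensional Brownian bridges from the same point. One ends at time $S$ on the sphere of radius $Y_S$, and the other at time $T$ at the origin. Given the endpoint, their means at time $T'$ differ by at most $Y_S+b(T-S)/S=o(\sqrt T)$. Their variances are asymptotically equal and of order $T$. This proves the claim.

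In the off-critical case, the same comparison shows that $P^{\rm br}$ is close to the law of a one-dimensional bridge $Y$ from $b$ to $0$ of length $T$. With respect to this law, $\mathbb F$ has density

$$
\frac{Y_{T'}}{b(1-T'/T)}\,\mathbf 1\{Y>0\text{ on }[0,T']\},
$$

which tends to 1 in probability because $b\gg\sqrt T$.

*Step 3: the profile of the interlacements.* For $j\le\kappa$ with $j=o(b^2\wedge T)$, the martingale property gives

$$
E_{\mathbb W}[\lambda_\kappa(Y_\kappa);\,Y>0\text{ on }[j,\kappa]]=E_{\mathbb W}\lambda_j(Y_j)\le1+o(1).
$$

We deduce that $E_\alpha\Lambda_\kappa\le1+o(1)$. If $\kappa>b^2$, take $j=b^{3/2}$ and note that $\Gamma_j\le1+o(1)$ on $\{Y_j>0\}$. If $\kappa\le b^2$, then $\Lambda_\kappa\le CY_\kappa^+/b$ is bounded in $L^2(P_\alpha)$, and we take $j=k$ and use (4.3).

Above scale $k$, the measure $\Lambda_\kappa P_\alpha$ dominates $\Gamma_k\Lambda_\kappa\mathbb W$. By (4.3), its mass tends to 1, and it is within $o(1)$ of $\Lambda_\kappa\mathbb W$ there.

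Let $s=\kappa+2g_\kappa$. Under $\mathbb F$ we have $Y_\kappa\ge\kappa^{1/3}$ with high probability. Also $Y_s-Y_\kappa=O(g_\kappa)$ and $Y_\kappa-b(1-\kappa/T)=O(\sqrt T)$ in probability. So (2.2) gives $\Lambda_\kappa/\Lambda_s\to1$ in probability, and

$$
E_{\mathbb W}|\Lambda_s-\Lambda_\kappa|=2E_{\mathbb F}(1-\Lambda_\kappa/\Lambda_s)^+\to0 .
$$

Thus $\Lambda_\kappa P_\alpha$ is also within $o(1)$ of $\mathbb F$ on $[k,s]$.

*Step 4: proof of (4.1).* By the previous steps, $p^{-1}\mathbf 1_HP$ and $\Lambda_\kappa P_\alpha$ give the profile on $[k,s]$ the same law up to $o(1)$. By Lemma 3.2(i), this extends to $[0,s]$.

We may assume $0\le F\le1$. As $F$ is a function of $\Xi_s$, Lemma 3.3(ii) replaces it under both measures by one function $\psi$ of the profile on $[0,s]$. For the cloud, the error is $O(s^3e^{-g_s})$, by (4.4) when $p<1$. For the interlacements, it is $O(s^2e^{-g_s/2})$ by Cauchy–Schwarz. This proves (4.1).

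*Step 5: proof of (4.2).* Let $I_s$ be the event that $s$ is not regular. If $2s\le S$, it is determined by $\Xi_{2s}$. Apply Lemma 3.3(ii) to its indicator, and then (4.4):

$$
P[I_s\cap H_{2s}^-]\le Cp\,E\big[(\psi+R_{2s}^2e^{-g})(s+R_{2s})\big]\le Cp\,e^{-s^c}.
$$

The last step uses Lemma 3.4 and Cauchy–Schwarz. If $2s>S$, then $H_{2s}^-$ is the sure event, and the bound follows from $p\ge c/S$. So we may discard all the events $I_s\cap H^-_{2s}$ with $s\ge b/4$, at a total cost $o(p)$.

Suppose that $\rho_{\rm in}\le r$ but $H^-$ fails. Let $u$ be the last scale at which it fails; then $u\ge b/2$. Take an integer $s\le S-1$ within distance 2 of $u$. Since $H^-_{2s}$ holds, $s$ is regular. As $u-R_u/2=(b-Y_u)/2$, property (c) gives $Y_u\ge-2h-2s^{9\gamma}$, a contradiction. So $\rho_{\rm in}\le r$ implies $H^-$.

Conversely, on $H^+$ every $s\ge b/4$ is regular. Since $2s-R_s^2/2s\le2(b-Y_s)$, properties (a) and (b) give

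$$
M_{\rm in}\le Ce^{b/2}+\sum_se^{2b-6h-s^\theta}\le m/b,\qquad \rho_{\rm in}\le e^{b/2}+Ce^{b/4}\le r,
$$

where we used (3.2). Now (4.5) gives (4.2). ∎

### 4.2 Proof of Theorem 2.1

Call a quantity *negligible* if it is $O(e^{-T^c})$.

*Step 1: freeing the passages from the clock.* Put $\eta=\exp(-T^{2\gamma})$, and let $U$ be independent and uniform on $[0,n^2\eta]$. With high probability, $X[t,t+U]$ stays within $n\eta^{1/3}$ of $X_t$. By time reversal and Lemma 3.5, the expected late area within $2n\eta^{1/3}$ of $X_t$ is $O(\eta^{2/3}\bar m)=o(m)$. All other late points stay late and keep their pictures.

So we may replace $t$ by $t+U$ in the definitions of $\mathcal X$, $\mathcal L$, $M$ and $\rho$, and Lemma 3.6 remains valid. By translation invariance,

$$
\mathbb E\int_{\mathcal L}\Psi(\mathcal X-x)\,dx=\mathbb EM\cdot\mathbb E[\Psi(\mathcal X)\mid0\in\mathcal L]. \tag{4.6}
$$

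Let $S_1=T-T^{2\gamma}$. Consider a clock which stops during the passages at scale $S_1$, and let $\zeta$ be the time at which it shows $t+U$. Let $\mathbf P$ be the law of $X$ stopped at $\zeta$, conditioned to start outside $D_{S_1}$ and to avoid $\mathsf B(1)$. Under $\mathbf P$, the passages at scales $S_1$ and $S$ have the conditional independence described in Section 3.3.

Each passage is followed, with conditional probability at least $c/T$, by $n^2$ units of time outside $D_{S_1}$. Each lasts longer than $n^2\eta^{1.7}$ with probability at most $C\exp(-c\eta^{-0.1})$. So, except with probability $e^{-T^2}$, at most $T^5$ passages occur before the clock shows $t+n^2\eta$, and their total duration is at most $n^2\eta^{3/2}$.

In that case, given $X$, the laws of $\zeta$ and $t+U$ are at total variation distance $O(\eta^{1/2})$, and both times exceed $t$. By Lemma 3.5, starting points in $D_{S_1}$ have conditional probability $O(\eta^2)$. Hence $\mathbf P$ is at negligible distance from the conditional law in (4.6).

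*Step 2: the profile at scale $S_1$.* Let $N$ be the number of passages at scale $S_1$ before $\zeta$. Put $V=gN/T$ and $V_0=v^2T/2$, and let $a\in\{-T,0,T/2\}$. Given its endpoints, a passage avoids $D_a$ with probability $q_a(1+O(e^{-g/2}))$, where

$$
q_a=\frac{S_1-a}{S_1+g-a},\qquad -\ln q_a=\frac g{T-a}\big(1+O(T^{2\gamma-1})\big).
$$

Since $\zeta\ge t$, Lemma 3.5 and scaling give

$$
\mathbb E[q_a^N;\,N\le T^5,\,X_0\notin D_{S_1}]\le Ce^{-V_0T/(T-a)} .
$$

On $\{N\le T^5\}$, the law of $N$ under $\mathbf P$ has density at most $Ce^{V_0}q_0^N$. Chernoff's bound, with $a=T/2$ for the lower tail and $a=-T$ for the upper tail, shows that $\mathbf P[|V-V_0|>T^{3\gamma}]$ is negligible.

Now apply Lemma 3.3(i) and the concentration of sums of exponential variables. Up to a negligible error, $\Xi_{S_1}$ is distributed as in a mixture of clouds $(S_1,R)$ with

$$
R=vS_1+O(T^{3\gamma}). \tag{4.7}
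$$

In such a cloud, outside a negligible event, all integers $s\ge T^{0.01}$ are regular. By Lemma 3.2(ii), we may also assume that

$$
|R_s-vs|\le(T-s)^{1/2}T^{0.005}\quad\text{for }s=S\text{ and all integers }s\le S+3g. \tag{4.8}
$$

*Step 3: the profile at scale $S$.* Let $\mathcal G$ be the event that $R_S$ is good. We claim that

$$
\mathbf P[\rho\le r,\ \mathcal G^c]=O(T^{-1.5}). \tag{4.9}
$$

In the off-critical case this follows from (4.8). In the near-critical case, (4.8) gives $Y_S\le2T^{0.49}$, so it remains to exclude $Y_S<a:=T^{0.1}$.

We work in the cloud (4.7), where $Y_{S_1}=O(T^{3\gamma})$. If $d\le r$ on $D_{S_1-3g}$, then property (c) forces $Y\ge-a$ on $[b+a,S_1]$. On this event $\Gamma_{b+a}\le C$, so we can compute with the Brownian bridge.

The event $|Y_S|\le a$ has probability $O(a/\sqrt{T-S})$. Given such a value, the bridge stays above $-a$ on $[b+a,S]$ with probability $O(a(b+a)/T)$. Independently, it does so on $[S,S_1]$ with probability $O(a^2/(T-S))$. The product is $O(T^{0.4+0.53-1-1.44})$, which proves (4.9).

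Call $D_{S+2g}\setminus D_{S-3g}$ the middle region. We also claim that, on $\mathcal G$ and outside a negligible event,

$$
\text{the middle region has late area at most }m/b,\text{ and }d\le r\text{ there.} \tag{4.10}
$$

In the near-critical case, this follows from (a) and (b) with $u=S$, since $Y_S\ge T^{0.1}\gg h$.

In the off-critical case, (a) and (4.8) bound the late area at an integer scale $s\in[T^{0.01},S+3g]$ by

$$
\bar m\exp\Big(-\frac{T-s}T\ln\bar m+3(T-s)^{1/2}T^{0.005}\Big)\le\bar m\,e^{-T^{0.4}},
$$

because $\ln\bar m\ge cT^{0.53}$. Lower scales contribute at most $Ce^{2T^{0.01}}$. This proves (4.10). It also shows that, in this case, $\mathbf P[M_{\rm in}>m/b]$ is negligible.

*Step 4: the second moment.* Put $\tilde F=F-E_\alpha[\Lambda_\kappa F]$ and

$$
\Phi=\frac1{M+m}\int_{\mathcal L}\tilde F(\mathcal X-x)\,dx,\qquad w=\frac{\mathbb EM}{M+m}\mathbf 1\{\rho\le r\}.
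$$

Both are translation invariant, $\Phi$ is bounded, and $w\le CT^{1.1}$. By (4.6) and Step 1,

$$
\mathbf Ew\le1+o(1),\qquad \mathbb E[\Phi^2;\rho\le r]=\mathbf E[\tilde F\Phi w]+o(1). \tag{4.11}
$$

By Lemma 3.6, it suffices to show that $\mathbf E[\tilde F\Phi w]\to0$.

Define $\Phi_{\rm out}$ and $w_{\rm out}$ in the same way, using only points outside $D_{S+2g}$ in the integral, in $M$ and in $\rho$. The constant $\mathbb EM$ is unchanged, so $w_{\rm out}\le CT^{1.1}$. These two variables are determined by the path outside the passages at scale $S$. Let

$$
A=\{\rho_{\rm in}\le r\},\qquad A'=A\cap\{M_{\rm in}\le m/b\}.
$$

These events and $\tilde F$ are determined by $\Xi_S$.

We always have $w\le w_{\rm out}\mathbf 1_A$. When $A'$ and (4.10) hold, $w=w_{\rm out}(1+O(1/b))$ and $\Phi=\Phi_{\rm out}+O(1/b)$. Also $\mathbf E[w;\mathcal G^c]\to0$ by (4.9). Therefore

$$
\mathbf E[\tilde F\Phi w]=\mathbf E[w_{\rm out}\Phi_{\rm out}\tilde F;A\cap\mathcal G]+O\Big(\mathbf E\big[w_{\rm out}(\mathbf 1_{A\setminus A'}+b^{-1}\mathbf 1_A);\mathcal G\big]\Big)+o(1).
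$$

Condition on the path outside the passages at scale $S$. By Lemma 3.3(i), we may integrate $\Xi_S$ against $P_{S,R_S}$ with a negligible error. Proposition 4.1 gives, for good $R$,

$$
E_{S,R}[\tilde F;A]=o(p),\qquad P_{S,R}[A]\sim p .
$$

The event $A\setminus A'$ has $P_{S,R}$-probability $o(p)$ in the near-critical case, and is negligible under $\mathbf P$ otherwise. Hence

$$
\mathbf E[\tilde F\Phi w]=o(1)\,\mathbf E[w_{\rm out}\,p;\mathcal G]+o(1).
$$

The same estimates give

$$
\mathbf E[w_{\rm out}\,p;\mathcal G]\le(1+o(1))\,\mathbf E[w_{\rm out};A'\cap\mathcal G]+o(1)\le(1+o(1))\,\mathbf Ew+o(1),
$$

which is bounded by (4.11). This proves Theorem 2.1. ∎

### 4.3 Proof of Theorem 2.2

(i) Take expectations in Theorem 2.1. Since the observables are arbitrary, the law of the picture in $D_\kappa$ is within $o(1)$ of $\Lambda_\kappa P_\alpha$ in total variation. As $\Lambda_\kappa$ is a function of this picture,

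$$
\Delta(\kappa)=E_\alpha(1-\Lambda_\kappa)^++o(1)=E_{\mathbb W}(1-\Lambda_\kappa)^++o(1),
$$

where the second equality follows from (4.3). The last expectation is the distance between $\mathbb F$ and $\mathbb W$ on $[0,\kappa]$.

(ii) Under (c), formula (2.2) gives $\Lambda_\kappa\to1$ in $\mathbb W$-probability. Hence $E_\alpha|\Lambda_\kappa-1|\to0$, and Theorem 2.1 gives (b). Taking expectations in (b) gives (a).

Assume (a). Then $b\to\infty$ by (2.1). Since $\Delta$ is nondecreasing, it is enough to consider $\kappa\le T/2$.

If $\kappa\ge cb^2$ along a subsequence, then $Y$ hits zero before time $\kappa$ with $\mathbb W$-probability bounded below. This contradicts (i), so $\kappa=o(b^2)$.

If in addition $\kappa/T\to a>0$ along a subsequence, then under $\mathbb W$ the variable $\Lambda_\kappa$ converges in law to

$$
(1-a)^{-1/2}\exp\Big(-\frac{a\mathcal N^2}{2(1-a)}\Big).
$$

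This is not constant, which again contradicts (i). So (c) holds.

(iii) By (2.2) and Brownian scaling, $\Lambda_\kappa$ converges in law under $\mathbb W$ to $W_{a\wedge\sigma}$, where $W$ is a Brownian motion from 1 and $\sigma$ is its hitting time of 0. This variable has mean 1. By the reflection principle,

$$
E(1-W_{a\wedge\sigma})^+=E(W_{a\wedge\sigma}-1)^+=E(\sqrt a\,\mathcal N)^+-E(\sqrt a\,\mathcal N-2)^+ ,
$$

which is the stated integral. ∎

## References

[AB] Y. Abe, M. Biskup. Exceptional points of two-dimensional random walks at multiples of the cover time. *Probab. Theory Relat. Fields* 183 (2022).

[ABL] Y. Abe, M. Biskup, S. Lee. Exceptional points of discrete-time random walks in planar domains. *Electron. J. Probab.* 28 (2023).

[BK] D. Belius, N. Kistler. The subleading order of two dimensional cover times. *Probab. Theory Relat. Fields* 167 (2017).

[BRZ] D. Belius, J. Rosen, O. Zeitouni. Tightness for the cover time of the two dimensional sphere. *Probab. Theory Relat. Fields* 176 (2020).

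[BL] M. Biskup, O. Louidor. Full extremal process, cluster law and freezing for the two-dimensional discrete Gaussian free field. *Adv. Math.* 330 (2018).

[ColP] O. Collin, S. Popov. Two-dimensional random interlacements: 0-1 law and the vacant set at criticality. arXiv:2209.07938.

[CP] F. Comets, S. Popov. Two-dimensional Brownian random interlacements. arXiv:1804.05967.

[CPV] F. Comets, S. Popov, M. Vachkovskaia. Two-dimensional random interlacements and late points for random walks. *Commun. Math. Phys.* 343 (2016).

[DPRZ1] A. Dembo, Y. Peres, J. Rosen, O. Zeitouni. Cover times for Brownian motion and random walks in two dimensions. *Ann. Math.* 160 (2004).

[DPRZ2] A. Dembo, Y. Peres, J. Rosen, O. Zeitouni. Late points for random walks in two dimensions. *Ann. Probab.* 34 (2006).

[DRZ] A. Dembo, J. Rosen, O. Zeitouni. Limit law for Brownian cover time of the two-dimensional torus. arXiv:2610.03555.

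[La] G. Lawler. *Conformally Invariant Processes in the Plane.* AMS, 2005.

[LS] O. Louidor, S. Saglietti. A limit in law for the cover time and last visited vertex of wired planar domains. arXiv:2602.21277.

[LPP] R. Lyons, R. Pemantle, Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. *Ann. Probab.* 23 (1995).

[Pa] M. Pain. The near-critical Gibbs measure of the branching random walk. *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018).

[RY] D. Revuz, M. Yor. *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, 1999.

[Ro] P.-F. Rodriguez. On pinned fields, interlacements, and random walk on $(\mathbb Z/N\mathbb Z)^2$. *Probab. Theory Relat. Fields* 173 (2019).

[Sz] A.-S. Sznitman. Vacant set of random interlacements and percolation. *Ann. Math.* 171 (2010).

[Ta] S. J. Taylor. The exact Hausdorff measure of the sample path for planar Brownian motion. *Proc. Cambridge Philos. Soc.* 60 (1964).

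[Z] Y. Zhou. A limit law for the cover time of the two-dimensional discrete torus. arXiv:2610.01852.
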